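\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
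\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\et}{\text{\textup{\'et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}
\numberwithin{equation}{subsection}

\title{The Logarithmic Cartier Transform via Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fersi's theorem that the indexed logarithmic Cartier transform is an equivalence. Let $S$ be the special fiber of a log flat formal scheme over the Witt vectors of a perfect field of characteristic $p,$ and let $X\to S$ be log smooth and of Cartier type. The transform relates indexed crystals on two Oyama sites, attached to $X$ and to its Frobenius twist. We show that, in $d$ logarithmic coordinates, these crystals are equivariant modules for the groups $\mu_p^d\times\Ga^d$ and $\Ga^d$ respectively. Lorenzon's indexed algebra contains a unit of every $\mu_p^d$-weight, so the transform is inverted by taking the part of weight zero. The proof needs no differential operators, divided powers, Azumaya algebras or flat descent.
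\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $X\to S$ be a smooth morphism of schemes of characteristic $p,$ with relative Frobenius $F:X\to X'.$ By \emph{Cartier descent}, $F^*$ identifies quasi-coherent modules on $X'$ with quasi-coherent modules on $X$ carrying an integrable connection of $p$-curvature zero (\cite{Katz} 5.1). The \emph{Cartier transform} of Ogus and Vologodsky \cite{OV} extends this to a correspondence between suitably nilpotent Higgs modules on $X'$ and connections on $X.$ Shiho \cite{Shiho} studied it in the presence of a lifting of $F.$ Oyama \cite{Oyama} realized it as a pullback of crystals between two sites, and Xu \cite{Xu} lifted Oyama's construction modulo $p^n.$

For log smooth morphisms, Cartier descent fails in this form (\cite{Ogus94} 1.3). Lorenzon \cite{Lor} restored it by replacing $\Ox_{X'}\subset\Ox_X$ with a pair of \emph{indexed algebras} $\cB\subset\cA,$ and Schepler \cite{Schepler} and Ohkawa \cite{Ohkawa} developed the Cartier transform over these algebras. Fersi then constructed logarithmic and indexed versions of Oyama's sites, and proved that the transform between their crystals is an equivalence (\cite{F} Theorem 1.23; see also \cite{F3}). The purpose of this article is to give a simpler proof of that theorem.
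\end{parag}

\begin{parag}
Let us state it; complete definitions are in section \ref{secsites}. Let $k$ be a perfect field of characteristic $p,$ $\fS$ a logarithmic $p$-adic formal scheme over $W(k)$ with special fiber $S,$ and $X$ a logarithmic $S$-scheme. An object of the site $\cE(X'/\fS)$ is a log flat formal $\fS$-scheme $\fT$ with an affine morphism from its special fiber $T$ to an \'etale $X'$-scheme. In the site $\un{\cE}(X/\fS),$ the target is an \'etale $X$-scheme, and the morphism is only given on the image $\un{T}\subset T$ of the absolute Frobenius. There is a functor $\rho:\un{\cE}(X/\fS)\to\cE(X'/\fS).$ Lorenzon's algebras give crystals $\fA$ on $\un{\cE}(X/\fS)$ and $\fB$ on $\cE(X'/\fS),$ and a morphism $\rho^*\fB\to\fA.$
\end{parag}

\begin{theorem}[Fersi; \ref{main}]\label{intromain}
Suppose that $\fS$ is fs, log flat and locally of finite type over $\Spf W(k),$ and that $X$ is fs, log smooth and of Cartier type over $S.$ Then $\fE\mapsto\fA\circledast_{\rho^*\fB}\rho^*\fE$ is an equivalence of categories
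$$
C^{-1}:\begin{Bmatrix}\text{crystals of indexed}\\ \fB\text{-modules on }\cE(X'/\fS)\end{Bmatrix}
\xrightarrow{\ \sim\ }
\begin{Bmatrix}\text{crystals of indexed}\\ \fA\text{-modules on }\un{\cE}(X/\fS)\end{Bmatrix}.
$$
\end{theorem}

As in \cite{F}, neither $X$ nor $F$ is assumed to lift, and the crystals need not be quasi-coherent.

\begin{parag}
The proof in \cite{F} and \cite{F3} interprets crystals as stratifications for two groupoids, which are built from frames and dilatations. It identifies the duals of their Hopf algebras with a divided power algebra and a ring of differential operators. It then splits an indexed Azumaya algebra, and compares the resulting Morita equivalence with $C^{-1}$ by explicit formulae. For the local transform modulo $p^n$ attached to a lifting of $F,$ Fersi has since replaced the Azumaya property by a theory of faithfully flat descent for indexed algebras, applied to PD stratifications \cite{F4}. For normal crossings divisors, Barz \cite{Barz} and Terentiuk \cite{Ter} obtain related results through de Rham stacks; their categories are not those of \ref{intromain}.
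\end{parag}

\begin{parag}
Our argument runs as follows. The theorem is \'etale local on $X,$ so we may choose logarithmic coordinates $m_1,\dots,m_d$ and liftings $\fX$ and $\fX'$ of $X$ and $X'.$ Two morphisms from an object $\fT$ to $\fX$ or to $\fX'$ differ by rescaling each coordinate by a unit. For $\fX',$ these units have the form $1+py.$ For $\fX,$ they are the units $t$ that satisfy an equation
$$
t^p=1+py.
$$
Modulo $p,$ this equation reads $t^p=1,$ and $y$ becomes a free additive parameter. Hence crystals on $\cE(X'/\fS)$ are $\Ga^d$-equivariant modules, and crystals on $\un{\cE}(X/\fS)$ are $(\mu_p^d\times\Ga^d)$-equivariant modules (\ref{equivariant}). The extra factor $\mu_p^d$ amounts to a grading by $(\Z/p\Z)^d.$ The algebra $\cB$ is the part of $\cA$ of weight zero, and the monomials in the $m_i$ give units of $\cA$ of all weights (\ref{weights}). A graded $\cA$-module is therefore induced from its part of weight zero (\ref{dade}), and this is the theorem.

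Apart from basic facts on \'etale sheaves, the proof uses only the general properties of log flat and log smooth morphisms listed in \ref{flat} and \ref{kato}. The description of crystals as modules over differential operators (\cite{F} 1.22), which is the main step of the original proof, is neither used nor reproved. We also deduce that the non-indexed transform is fully faithful (\ref{nonindexed}); this is proved in (\cite{F} 1.13) for quasi-coherent crystals and $\fS=\Spf W(k).$
\end{parag}

\begin{parag}
Several ingredients have earlier sources. The sites, the crystals and the functor are Fersi's, following Oyama. Lemma \ref{dade} is the indexed form of an easy case of Dade's theorem on strongly graded rings \cite{Dade}. Weight decompositions occur in Kato's proof of the logarithmic Cartier isomorphism (\cite{Kato} 4.12), and our homogeneous units are Lorenzon's basis of $\cA$ over $\cB.$ On charts, the action of $\mu_p^d$ corresponds to the usual computation of the self-product of a Kummer covering, which is also used in \cite{F} and \cite{F4}. Proposition \ref{equivariant} is the classical passage from crystals to stratifications (\cite{BO} \S 6), in the case of a group action. Finally, our splitting is the analogue of the decomposition $\mathbb{G}_m^{\sharp}\simeq\mu_p\times\Ga^{\sharp}$ in characteristic $p,$ used by Drinfeld \cite{Drinfeld} and by Bhatt and Lurie \cite{BL}.
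\end{parag}

\section{Notations and conventions}

\begin{parag}
We fix a prime $p$ and a perfect field $k$ of characteristic $p.$ Logarithmic structures are \'etale and fs. We write $\cM$ multiplicatively and $\ov{\cM}^{gp}$ additively; the stalks of the latter are torsion-free. For a monoid $P,$ we denote by $A[P]$ the scheme $\Spec\Z[P]$ with its canonical logarithmic structure. Group schemes and $\Spf W(k)$ carry the trivial logarithmic structure, and an \'etale scheme over a logarithmic scheme carries the induced one. Unadorned tensor products are over $\Fp.$

Formal schemes are $p$-adic. We view a logarithmic formal scheme $\fT$ as the system of its reductions $\fT_n$ modulo $p^n,$ and we put $T=\fT_1.$ Thus morphisms, and sections of $\Ox$ or $\cM,$ are compatible systems. A morphism is log flat or log smooth if all its reductions are.
\end{parag}

\begin{parag}
Throughout, $\fS$ and $X$ are as in \ref{intromain}. Cartier type means that $X\to S$ is integral and that the relative Frobenius $F:X\to X'=X\times_{S,F_S}S$ is exact (\cite{Kato} 4.8). Then $X'$ is fs and log smooth over $S,$ and its underlying scheme is the usual fiber product. Let $\pi:X'\to X$ be the projection. We identify the \'etale sites of $X$ and $X'$ through the universal homeomorphism $F,$ and denote by $U'$ the \'etale $X'$-scheme corresponding to $U.$ We set
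$$\cI=\ov{\cM}_X^{gp}.$$
\end{parag}

\begin{parag}\label{flat}
A morphism $Y\to Z$ is \emph{log flat} if, fppf locally, it has an injective chart $P\to Q$ by fine monoids such that $Y\to Z\times_{A[P]}A[Q]$ is flat. Log smooth morphisms and strict flat morphisms are log flat, and log flatness is stable under composition (\cite{Ogus} IV 4.1.2).

If $Z$ has trivial logarithmic structure, a log flat morphism $Y\to Z$ is flat. Indeed, $P$ then maps to units, and $\Z[Q]\otimes_{\Z[P]}\Z[P^{gp}]$ is free over $\Z[P^{gp}].$ Consequently, if $\fT$ is log flat over $\fS,$ every $\fT_n$ is flat over $W_n(k),$ and $\Ox_{\fT}$ has no $p$-torsion.
\end{parag}

\begin{parag}\label{kato}
\emph{Coordinates} for a log smooth morphism $Y\to Z$ are sections $m_1,\dots,m_d\in\Gamma(Y,\cM_Y)$ such that the $\dlog m_i$ form a basis of $\omega^1_{Y/Z}.$ They exist \'etale locally on $Y.$ We shall use the following facts.
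\begin{enumerate}
\item[(a)] A log \'etale morphism has, \'etale locally, a chart $P\to Q$ such that $P^{gp}\to Q^{gp}$ has finite cokernel. A strict log \'etale morphism is \'etale (\cite{Kato} 3.5 and 3.8). The locus where a morphism is strict is open (\cite{Olsson} 3.19).
\item[(b)] The morphism $Y\to Z\times A[\N^d]$ defined by coordinates is log \'etale (\cite{Kato} 3.12).
\item[(c)] Let $Y[\varepsilon]$ be the scheme of dual numbers over $Y.$ The $Z$-morphisms $Y[\varepsilon]\to Y$ extending the identity correspond to the linear forms $\partial$ on $\omega^1_{Y/Z}.$ The morphism attached to $\partial$ pulls back $b\in\Ox_Y$ to $b+\varepsilon\,\partial(\mathrm{d}b)$ and $m\in\cM_Y$ to $(1+\varepsilon\,\partial(\dlog m))m$ (\cite{Kato} 3.9).
\item[(d)] If $Y$ is affine and $Z\to\widetilde{Z}$ is a strict closed immersion with nilpotent ideal, then $Y$ lifts to a log smooth $\widetilde{Z}$-scheme (\cite{Kato} 3.14).
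\end{enumerate}
\end{parag}

\section{Indexed algebras and modules}

\begin{parag}\label{indexed}
We recall Lorenzon's definitions \cite{Lor}. Let $U$ be an \'etale $X$-scheme. An \emph{indexed sheaf} on $U$ is a sheaf of $\Fp$-vector spaces in the localized topos $U_{\et}/\cI.$ Concretely, it consists of a sheaf $E_s$ on $V_{\et}$ for each \'etale $U$-scheme $V$ and each $s\in\cI(V),$ the formation of $E_s$ commuting with restriction. Morphisms preserve indices.

An \emph{indexed algebra} $R$ is an indexed sheaf with commutative and associative bilinear products $R_r\times R_s\to R_{r+s},$ compatible with restriction, and a unit element in $R_0.$ An \emph{$R$-module} $E$ is defined in the same way, by products $R_r\times E_s\to E_{r+s}.$ For a sheaf of rings $\Ox,$ an \emph{indexed $\Ox$-algebra} is an indexed algebra with a ring homomorphism $\Ox\to R_0.$

The tensor product $D\circledast_RE$ of two $R$-modules has, as its component of index $s,$ the sheaf associated to
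$$
V\mapsto\Big(\bigoplus_{r\in\cI(V)}D_r(V)\otimes E_{s-r}(V)\Big)\Big/\langle bz\otimes x-z\otimes bx\ ;\ b\in R\rangle .
$$
For a morphism $R\to R_1$ of indexed algebras, the functor $R_1\circledast_R-$ is left adjoint to restriction of scalars. It is therefore transitive and commutes with direct sums. It also commutes with \'etale localization. If $R_1=\Ox_1\otimes_{\Ox}R$ for an $\Ox$-algebra $\Ox_1,$ adjunction gives
\begin{equation}\label{scalars}
R_1\circledast_RE=\Ox_1\otimes_{\Ox}E.
\end{equation}
\end{parag}

\begin{parag}\label{AB}
Let $T$ be a logarithmic scheme and $s\in\Gamma(T,\ov{\cM}_T^{gp}).$ The liftings of $s$ to $\cM_T^{gp}$ form an $\Ox_T^{\times}$-torsor. We denote by $\cL_T(s)$ the associated invertible module. Its local bases are the symbols $e_m,$ for $m$ a lifting of $s,$ and $e_{bm}=be_m$ for $b\in\Ox_T^{\times}.$ There are products $e_me_{n}=e_{mn}.$ A morphism $f:Z\to T$ induces isomorphisms $f^*\cL_T(s)\simeq\cL_Z(f^*s),$ $e_m\mapsto e_{f^*m},$ compatible with products and with composition.

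The indexed $\Ox_X$-algebra $\cA$ is defined by $\cA_s=\cL_V(s)$ for $s\in\cI(V).$ It has a connection
$$
\nabla(be_m)=e_m\otimes(\mathrm{d}b+b\dlog m)\in\cA_s\otimes_{\Ox_V}\omega^1_{V/S},
$$
which is a derivation for the product. The kernel $\cB$ of $\nabla$ is an indexed $\Ox_{X'}$-algebra.
\end{parag}

\begin{parag}
Let $H$ be an affine group scheme over $\Fp.$ An \emph{action} of $H$ on an indexed sheaf $E$ is a morphism $c:E\to E\otimes\Ox(H)$ satisfying the comodule axioms. For an action on an indexed algebra $R,$ we require that $c$ be a morphism of indexed algebras. We then denote by $\Mod^H(R)$ the category of $R$-modules $E$ with an action such that $c(bx)=c(b)c(x)$ for $b\in R$ and $x\in E.$

The ring $\Ox(\mu_p^d)=\Fp[t_1,\dots,t_d]/(t_i^p-1)$ has the basis $t^{\alpha},$ $\alpha\in(\Z/p\Z)^d.$ An action of $\mu_p^d$ is thus a grading $E=\bigoplus_{\alpha}E^{\alpha},$ where $c(x)=x\otimes t^{\alpha}$ for $x\in E^{\alpha}.$ We call $\alpha$ the \emph{weight}. Weights are written as superscripts and indices as subscripts. An action of $\mu_p^d\times H$ is a grading together with an action of $H$ on each $E^{\alpha}.$
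\end{parag}

\begin{lemma}\label{dade}
Let $R$ be an indexed algebra with an action of $\mu_p^d,$ and let $H$ act trivially on $R.$ Suppose that, for each weight $\alpha,$ there is an invertible global section of $R$ of weight $\alpha,$ of some index. Then the functor
$$
\Mod^H(R^0)\to\Mod^{\mu_p^d\times H}(R),\qquad E\mapsto R\circledast_{R^0}E,
$$
where $\mu_p^d$ acts on the factor $R$ and $H$ acts on the factor $E,$ is an equivalence. A quasi-inverse is $M\mapsto M^0.$
\end{lemma}

\begin{proof}
We have $R\circledast_{R^0}E=\bigoplus_{\alpha}R^{\alpha}\circledast_{R^0}E,$ and the summand of weight zero is $E.$ In particular, for $M$ in $\Mod^{\mu_p^d\times H}(R),$ the equivariant morphism $R\circledast_{R^0}M^0\to M$ is bijective in weight zero. On any graded $R$-module $N,$ multiplication by an invertible section of weight $\alpha$ and index $r$ is a bijection $N^0_s\to N^{\alpha}_{s+r}$ for every $s.$ The morphism is therefore bijective in all weights.
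\end{proof}

\section{Coordinates and weights}

\begin{parag}\label{thick}
A \emph{thickening} is a strict closed immersion $T_0\to T$ whose ideal $J$ is a nilideal. We identify the \'etale sites of $T_0$ and $T.$ Then $\ov{\cM}_T=\ov{\cM}_{T_0},$ and $\cM_T\to\cM_{T_0}$ is a torsor under $1+J.$

If $T_0$ is affine, so is $T$ (\cite{SP} 06AD), and every global section $m_0$ of $\cM_{T_0}$ (resp.\ $\cM_{T_0}^{gp}$) lifts to $\cM_T$ (resp.\ $\cM_T^{gp}$). Indeed, let $s$ be the class of $m_0.$ The basis $e_{m_0}$ of $\cL_{T_0}(s)$ lifts to a global section of $\cL_T(s).$ This section is again a basis, so it has the form $e_m,$ and $m$ lifts $m_0.$

A morphism $T_0\to\fT$ to a logarithmic formal scheme is called a thickening if it is given by a thickening $T_0\to\fT_1.$ When $T_0$ is affine, sections lift to $\fT$ as well, one $\fT_n$ at a time.
\end{parag}

\begin{lemma}\label{lift}
Let $Y\to Z$ be a log smooth morphism with coordinates $m_1,\dots,m_d,$ let $T_0\to T$ be a thickening over $Z,$ and let $u:T_0\to Y$ be a $Z$-morphism.
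\begin{enumerate}
\item The map $f\mapsto(f^*m_i)_i$ is a bijection from the set of $Z$-morphisms $T\to Y$ extending $u$ to the set of families in $\Gamma(T,\cM_T)$ lifting $(u^*m_i)_i.$
\item The group of $t\in\Gamma(T,\Ox_T^{\times})^d$ with $t_{|T_0}=1$ acts on the set of extensions by the rule
$$(t\cdot f)^*m_i=t_i\,f^*m_i.$$
Any two extensions differ by a unique $t.$ If $T_0$ is affine, an extension exists.
\end{enumerate}
The same holds if $Y,$ $Z$ and $T$ are logarithmic formal schemes.
\end{lemma}

\begin{proof}
Assertion (2) follows from (1) and \ref{thick}, and the formal case of (1) follows from the case of schemes by passing to the limit.

A family lifting $(u^*m_i)$ defines a $Z$-morphism $T\to Z\times A[\N^d].$ Let $h:Y_T\to T$ be the base change of $Y\to Z\times A[\N^d]$ along it, in fs logarithmic schemes. It is log \'etale by \ref{kato} (b). The morphism $u$ defines a $T$-morphism $\sigma:T_0\to Y_T,$ and we must show that $\sigma$ extends uniquely to a section of $h.$ If the ideal of $T_0$ is nilpotent, this holds by the definition of log \'etaleness.

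In general, let $x$ be a geometric point of $T_0.$ The composition
$$
\ov{\cM}_{T,x}\xrightarrow{h^*}\ov{\cM}_{Y_T,\sigma(x)}\xrightarrow{\sigma^*}\ov{\cM}_{T,x}
$$
is the identity. On associated groups, the kernel of $\sigma^*$ is thus isomorphic to the cokernel of $h^*.$ The first is torsion-free and the second is finite by \ref{kato} (a), so both vanish. Hence $\sigma^*$ is injective and $h^*$ is bijective. It follows that $\sigma,$ and any extension of it, factors through the open subscheme of $Y_T$ on which $h$ is strict. This subscheme is \'etale over $T,$ so its sections over $T$ and over $T_0$ are the same.
\end{proof}

\begin{parag}\label{underline}
Let $T$ be a logarithmic $S$-scheme. We denote by $\un{T}\to T$ the thickening defined by the ideal $\{b\in\Ox_T\ ;\ b^p=0\}.$ It is functorial in $T.$ Since $(t-1)^p=t^p-1,$ we have, for $t\in\Ox_T,$
\begin{equation}\label{mup}
t_{|\un{T}}=1\iff t^p=1.
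\end{equation}
Thus $\cM_{\un{T}}=\cM_T/\mu_p.$ As $\ov{\cM}_T^{gp}$ is torsion-free, this is the quotient of $\cM_T$ by the relation $m^p=n^p,$ which is the definition in (\cite{F} 3.17).

The absolute Frobenius of $T$ factors through a morphism $\Phi_T:T\to\un{T}.$ For an \'etale $X$-scheme $U$ and an $S$-morphism $u:\un{T}\to U,$ let $\Delta_u:T\to U'$ be the $S$-morphism such that $\pi\circ\Delta_u=u\circ\Phi_T.$ The absolute Frobenius commutes with all morphisms, so
\begin{equation}\label{delta}
(\Delta_u)_{|\un{T}}=F\circ u,\qquad \Delta_u=F\circ f\ \text{ for every $S$-morphism $f:T\to U$ extending $u.$}
\end{equation}
\end{parag}

\begin{parag}\label{action}
Suppose that $X\to S$ has coordinates $m_1,\dots,m_d,$ and let $V$ be an \'etale $X$-scheme. Apply \ref{lift} to the thickenings $\un{T}\to T.$ By \eqref{mup}, the group $\mu_p^d(T)$ acts on $\Hom_S(T,V),$ and two morphisms lie in the same orbit if and only if they agree on $\un{T}.$ By the uniqueness in \ref{lift}, this action is functorial in $T$ and in $V.$

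Let $s\in\cI(V).$ The morphisms $f$ and $t\cdot f$ agree on $\un{T},$ so $(t\cdot f)^*s=f^*s.$ Both therefore pull back sections of $\cA_s$ to sections of the same module $\cL_T(f^*s).$ Take $T=V\times\mu_p^d,$ with its projections $f$ and $t.$ Then $(t\cdot f)^*$ is a map $\cA_s(V)\to\cA_s(V)\otimes\Ox(\mu_p^d).$ Pullback is compatible with composition and with products, so these maps form an action of $\mu_p^d$ on the indexed algebra $\cA.$ By construction,
\begin{equation}\label{weightformula}
(t\cdot f)^*x=t^{\alpha}f^*x\qquad\text{for } x\in\cA^{\alpha},\ f\in\Hom_S(T,V),\ t\in\mu_p^d(T).
\end{equation}
\end{parag}

\begin{proposition}\label{weights}
In the situation of \ref{action}, the algebra $\cA$ has an invertible global section of each weight, and $\cA^0=\cB.$
\end{proposition}

\begin{proof}
We have $(t\cdot f)^*e_{m_i}=t_if^*e_{m_i},$ and $e_{m_i}$ has the inverse $e_{m_i^{-1}}.$ For $\alpha\in\N^d,$ the section $\prod_ie_{m_i}^{\alpha_i}$ is thus invertible, of weight $\alpha$ modulo $p.$

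Let $(\partial_i)$ be the dual basis of $(\dlog m_i),$ and let $\nabla_i$ be the contraction of $\nabla$ with $\partial_i.$ Let $q:V[\varepsilon]\to V$ be the projection, and let $\tau\in\mu_p^d(V[\varepsilon])$ be given by $\tau_j=1+\delta_{ij}\varepsilon.$ The morphism $\tau\cdot q$ is the identity modulo $\varepsilon$ and pulls back $m_j$ to $\tau_jm_j.$ It therefore corresponds to $\partial_i$ under \ref{kato} (c). For $x=be_m,$ we get
$$
(\tau\cdot q)^*x=\big(b+\varepsilon\,\partial_i(\mathrm{d}b)\big)\big(1+\varepsilon\,\partial_i(\dlog m)\big)e_m=x+\varepsilon\nabla_ix.
$$
Comparing with \eqref{weightformula}, we see that $\nabla_i$ is multiplication by $\alpha_i\in\Fp$ on $\cA^{\alpha}.$ The common kernel of the $\nabla_i$ is thus $\cA^0.$
\end{proof}

\section{Indexed crystals on the Oyama sites}\label{secsites}

\begin{parag}
In this section, we define the terms of \ref{intromain}, following (\cite{F} \S\S 18, 20 and 21). An object of $\un{\cE}=\un{\cE}(X/\fS)$ (resp.\ $\cE'=\cE(X'/\fS)$) is a triple $(U,\fT,u),$ where $U$ is an \'etale $X$-scheme, $\fT$ is a logarithmic formal scheme log flat over $\fS,$ and $u:\un{T}\to U$ (resp.\ $u:T\to U'$) is an affine $S$-morphism. A morphism $(V,\fZ,v)\to(U,\fT,u)$ consists of an $X$-morphism $V\to U$ and an $\fS$-morphism $\fZ\to\fT$ compatible with $v$ and $u.$ We usually denote an object by $\fT$ alone, and call it \emph{affine} if $U$ is affine.

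For an \'etale $U$-scheme $V,$ let $\fT_V\to\fT$ be the strict \'etale morphism that lifts $\un{T}\times_UV\to\un{T}$ (resp.\ $T\times_{U'}V'\to T$). It defines an object $(V,\fT_V,u_V).$ Up to isomorphism, the coverings of $\fT$ are the families $(\fT_{V_j}\to\fT),$ where $(V_j\to U)$ is an \'etale covering. Both sites carry the sheaf of rings $\fO:\fT\mapsto\Gamma(T,\Ox_T)$ and the sheaf of indices $\fT\mapsto\cI(U).$
\end{parag}

\begin{parag}\label{crystals}
An \emph{indexed $\fO$-module} $\fE$ is an $\fO$-module in the topos localized at the sheaf of indices. Evaluating $\fE$ on the objects $\fT_V$ gives, for each $(U,\fT,u),$ an indexed sheaf $\fE_{\fT}$ on $U,$ which is a module over $\fO_{\fT}=u_*\Ox_T.$ In view of the definition of coverings, giving $\fE$ amounts to giving the $\fE_{\fT}$ together with semilinear maps
$$
f^*:(\fE_{\fT})_{|V}\to\fE_{\fZ}\qquad\text{for } f:(V,\fZ,v)\to(U,\fT,u),
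$$
which are compatible with composition and are bijective when $\fZ=\fT_V.$ For the same reason, associated sheaves and tensor products are computed on each $\fE_{\fT}$ separately. From now on we omit the restriction to $V.$

We call $\fE$ a \emph{crystal} if all the maps $\fO_{\fZ}\otimes_{\fO_{\fT}}\fE_{\fT}\to\fE_{\fZ}$ are bijective. If $\fR$ is a crystal of indexed $\fO$-algebras, we denote by $\cC(\fR)$ the category of $\fR$-modules that are crystals, with $\fR$-linear morphisms. By \eqref{scalars}, the crystal condition on an $\fR$-module can also be written
\begin{equation}\label{crystalcondition}
\fR_{\fZ}\circledast_{\fR_{\fT}}\fE_{\fT}\xrightarrow{\sim}\fE_{\fZ}.
\end{equation}
\end{parag}

\begin{parag}
We define indexed $\fO$-algebras $\fA$ on $\un{\cE}$ and $\fB$ on $\cE'$ by
$$
(\fA_{\fT})_s=u_{V*}\cL_{T_V}(u_V^*s)\quad(s\in\cI(V)),\qquad\qquad
\fB_{\fT}=\fO_{\fT}\otimes_{\Ox_{U'}}\cB.
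$$
The first formula makes sense because $T_V$ and $\un{T_V}$ have the same \'etale site and the same sheaf $\ov{\cM}^{gp}.$ It is clear that $\fB$ is a crystal. So is $\fA,$ because the invertible modules $\cL$ commute with pullback and $T_V$ is affine whenever $V$ is.
\end{parag}

\begin{parag}\label{iota}
Let $\rho:\un{\cE}\to\cE'$ be the functor $(U,\fT,u)\mapsto(U,\fT,\Delta_u).$ By the first equality in \eqref{delta}, the morphism $\Delta_u$ is affine and $\rho(\fT_V)=(\rho\fT)_V.$ Hence $\fO_{\rho\fT}=\fO_{\fT},$ and the formula $(\rho^*\fE)_{\fT}=\fE_{\rho\fT}$ defines a functor $\rho^*$ that preserves crystals.

Let $(U,\fT,u)$ be an object of $\un{\cE}$ such that $U$ is affine and has coordinates. By \ref{lift}, $u$ extends to an $S$-morphism $f:T\to U.$ By \eqref{delta}, the composition
$$
\cB\subset\cA\xrightarrow{f^*}\fA_{\fT}
$$
is $\Ox_{U'}$-linear, where $\Ox_{U'}$ acts on $\fA_{\fT}$ through $\Delta_u.$ It does not depend on $f$: any other extension has the form $t\cdot f,$ and $(t\cdot f)^*=f^*$ on $\cB=\cA^0$ by \eqref{weightformula}. These maps are therefore functorial in $\fT$ and glue. Their linear extensions form a morphism of indexed $\fO$-algebras $\rho^*\fB\to\fA.$
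\end{parag}

\begin{definition}
The \emph{inverse Cartier transform} is the functor
$$
C^{-1}:\cC(\fB)\to\cC(\fA),\qquad \fE\mapsto\fA\circledast_{\rho^*\fB}\rho^*\fE.
$$
\end{definition}

The value of $C^{-1}\fE$ on $\fT$ is $\fA_{\fT}\circledast_{\fB_{\rho\fT}}\fE_{\rho\fT}.$ It satisfies \eqref{crystalcondition} because extension of scalars is transitive.

\begin{remark}
These are the objects of \cite{F}, where they are introduced in stages. There, $\fA$ is given by the formula above when $u$ is strict, and is then extended uniquely to a crystal (\cite{F} 20.29). The crystal $\fB$ is glued from local crystals whose values are the pullbacks of $\cB$ (\cite{F} 21.9). The morphism $\rho^*\fB\to\fA$ is the one whose value on a local lifting of $X$ is induced by the inclusion $\cB\subset\cA$ (\cite{F} 21.18). Ours has this property, as one sees by taking $f=\mathrm{id}$ in \ref{iota}.
\end{remark}

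\section{An equivariant interpretation of crystals}

\begin{parag}\label{setup}
In this section, we suppose that $X$ is affine and has coordinates $m_1,\dots,m_d.$ Then $X'$ is affine and has the coordinates $m_i'=\pi^*m_i.$ Applying \ref{kato} (d) repeatedly, we lift $X$ and $X'$ to log smooth formal $\fS$-schemes $\fX$ and $\fX'.$ (These have charts \'etale locally, since a chart by a monoid $P$ with $P^{gp}$ free lifts by \ref{thick}.) We also lift the coordinates, by \ref{thick}, and keep the same names for them. By Nakayama's lemma, they are coordinates modulo every $p^n.$ We regard $\fX$ as the object $(X,\fX,\un{X}\to X)$ of $\un{\cE},$ and $\fX'$ as the object $(X,\fX',\mathrm{id}_{X'})$ of $\cE'.$
\end{parag}

\begin{parag}
Consider the flat formal $\Z_p$-schemes
$$
\fG=\Spf\frac{\Z_p\{t_1,\dots,t_d,y_1,\dots,y_d\}}{(t_i^p-1-py_i)_{1\le i\le d}},\qquad
\fG'=\Spf\Z_p\{y_1,\dots,y_d\},
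$$
where braces denote $p$-adically completed polynomial rings. They are commutative groups for the componentwise laws
$$
(t,y)(\tilde t,\tilde y)=(t\tilde t,\ y+\tilde y+py\tilde y),\qquad y\cdot\tilde y=y+\tilde y+py\tilde y.
$$
Let $\fT$ be log flat over $\fS.$ Since $\Ox_{\fT}$ has no $p$-torsion (\ref{flat}), a function $y$ is determined by $1+py.$ By \eqref{mup}, the maps $(t,y)\mapsto t$ and $y\mapsto1+py$ are thus group isomorphisms
\begin{equation}\label{points}
\begin{aligned}
\fG(\fT)&\simeq\{t\in\Gamma(\fT,\Ox_{\fT}^{\times})^d\ ;\ t_{|\un{T}}=1\},\\
\fG'(\fT)&\simeq\{t\in\Gamma(\fT,\Ox_{\fT}^{\times})^d\ ;\ t_{|T}=1\}.
\end{aligned}
\end{equation}
They transform the homomorphism $\phi:\fG\to\fG',$ $(t,y)\mapsto y,$ into $t\mapsto t^p.$ On the other hand, reducing the equations and the group laws modulo $p$ gives
\begin{equation}\label{splitting}
G=\mu_p^d\times\Ga^d,\qquad G'=\Ga^d,
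\end{equation}
and $\phi$ reduces to the second projection.
\end{parag}

\begin{parag}\label{torsor}
We treat the two sites together. Let $(\cE,\fY,\fH)$ stand for either $(\un{\cE},\fX,\fG)$ or $(\cE',\fX',\fG').$ A morphism $(U,\fT,u)\to\fY$ of $\cE$ is simply an $\fS$-morphism $\fT\to\fY$ extending the morphism $\un{T}\to X$ (resp.\ $T\to X'$) defined by $u.$ By \ref{lift} and \eqref{points}, the group $\fH(\fT)$ acts on $\Hom_{\cE}(\fT,\fY),$ functorially in $\fT,$ and \emph{this set is a torsor under $\fH(\fT)$ when $\fT$ is affine}.

For $r\ge0,$ the product $\fY\times\fH^r$ over $\Z_p$ is strict, flat and affine over $\fY.$ Its projection to $\fY$ thus makes it an object of $\cE.$ This object represents the functor $\fT\mapsto\Hom_{\cE}(\fT,\fY)\times\fH(\fT)^r,$ and
$$\fO_{\fY\times\fH^r}=\Ox_Y\otimes\Ox(H)^{\otimes r}.$$
In particular, the projection and the action are morphisms $q,a:\fY\times\fH\to\fY$ of $\cE.$

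Let $\fE$ be a crystal and $E=\fE_{\fY}.$ Pullback along the projection identifies $\fE_{\fY\times\fH^r}$ with $E\otimes\Ox(H)^{\otimes r}.$ Pullback along $a$ is then a map $c:E\to E\otimes\Ox(H).$ Let $f:\fT\to\fY$ and $h\in\fH(\fT).$ Since $h\cdot f=a\circ(f,h),$ we have
\begin{equation}\label{taylor}
(h\cdot f)^*x=\sum_j\lambda_j(h)\,f^*x_j\qquad\text{whenever}\qquad c(x)=\sum_jx_j\otimes\lambda_j.
\end{equation}
Here $\lambda_j(h)\in\Gamma(T,\Ox_T)$ is the value of $\lambda_j$ on the reduction of $h$ modulo $p.$ The identities $1\cdot f=f$ on $\fY$ and $(h_1h_2)\cdot f=h_2\cdot(h_1\cdot f)$ on $\fY\times\fH^2$ give the comodule axioms for $c.$ So $c$ is an action of $H.$ It is compatible with any algebra or module structure on $\fE,$ because $a^*$ and $q^*$ are.
\end{parag}

\begin{proposition}\label{equivariant}
Let $\fR$ be a crystal of indexed $\fO$-algebras on $\cE$ and $R=\fR_{\fY}.$ The functor $\fE\mapsto\fE_{\fY}$ is an equivalence $\cC(\fR)\xrightarrow{\sim}\Mod^H(R).$
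\end{proposition}

\begin{proof}
We construct a quasi-inverse. Let $(E,c)$ be an object of $\Mod^H(R)$ and $\fT$ an affine object of $\cE.$ For $f:\fT\to\fY,$ let $E_f=\fR_{\fT}\circledast_RE$ be the extension of scalars along $f^*:R\to\fR_{\fT}.$ For $h\in\fH(\fT),$ define an $\fR_{\fT}$-linear map
$$
E_{h\cdot f}\to E_f,\qquad 1\otimes x\mapsto\sum_j\lambda_j(h)\otimes x_j,\qquad\text{where } c(x)=\sum_jx_j\otimes\lambda_j.
$$
It is well defined by \eqref{taylor} for $\fR$ and the relation $c(bx)=c(b)c(x).$ The comodule axioms say that it is the identity for $h=1$ and that these maps are compatible with composition. Since $\Hom_{\cE}(\fT,\fY)$ is a torsor, they form a transitive system of isomorphisms between the $E_f.$ Let $\fE_{\fT}$ be its limit, which maps isomorphically to each $E_f.$

Let $g:\fZ\to\fT$ be a morphism of affine objects. The isomorphisms $\fR_{\fZ}\circledast_{\fR_{\fT}}E_f\simeq E_{f\circ g}$ respect the transitive systems, because $(h\cdot f)\circ g=(h\circ g)\cdot(f\circ g).$ They define isomorphisms \eqref{crystalcondition}, compatible with composition. For an arbitrary object $(U,\fT,u),$ the sheaves $\fE_{\fT_V},$ for $V$ affine and \'etale over $U,$ are then compatible with restriction, and they glue to an indexed sheaf $\fE_{\fT}$ on $U.$ The isomorphisms \eqref{crystalcondition} glue too. We obtain an object $\fE$ of $\cC(\fR),$ functorial in $E.$

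By construction, $\fE_{\fY}=E_{\mathrm{id}}=E,$ and the action on it is $c.$ Conversely, if $E=\fF_{\fY}$ for an object $\fF$ of $\cC(\fR),$ the isomorphisms $E_f\simeq\fF_{\fT}$ given by \eqref{crystalcondition} respect the transitive system, by \eqref{taylor}. They define an isomorphism $\fE\simeq\fF,$ natural in $\fF.$
\end{proof}

\section{The indexed Cartier equivalence}

\begin{proposition}\label{local}
In the situation of \ref{setup}, the following hold.
\begin{enumerate}
\item The group $G=\mu_p^d\times\Ga^d$ acts on $\fA_{\fX}=\cA$ through its first factor, by the action \ref{action}.
\item The group $G'=\Ga^d$ acts trivially on $\fB_{\fX'}=\cB.$
\item Under the equivalences \ref{equivariant}, the functor $C^{-1}$ is isomorphic to
$$
\Mod^{\Ga^d}(\cB)\to\Mod^{\mu_p^d\times\Ga^d}(\cA),\qquad E\mapsto\cA\circledast_{\cB}E,
$$
where $\mu_p^d$ acts on the factor $\cA$ and $\Ga^d$ acts on the factor $E.$
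\end{enumerate}
\end{proposition}

\begin{proof}
(1) The special fiber $X\times G\to X$ of $a$ agrees with $q$ on $\un{X\times G}$ and pulls back $m_i$ to $t_i\,q^*m_i.$ It is therefore the morphism $t\cdot q$ of \ref{action}, where $t\in\mu_p^d(X\times G)$ is the projection. We conclude by \eqref{weightformula}.

(2) By the definition of $\fB,$ both $a^*$ and $q^*$ send $b\in\cB$ to $1\otimes b.$

(3) By \eqref{delta}, we have $\rho\fX=(X,\fX,F).$ On special fibers, $F^*m_i'=m_i^p.$ By \ref{lift}, there is a unique morphism $\widetilde{F}:\rho\fX\to\fX'$ of $\cE'$ such that $\widetilde{F}^*m_i'=m_i^p$ on $\fX.$ For $f:\fT\to\fX$ in $\un{\cE}$ and $h=(t,y)\in\fG(\fT),$ we have
\begin{equation}\label{frobequiv}
\widetilde{F}\circ\rho(h\cdot f)=\phi(h)\cdot\big(\widetilde{F}\circ\rho(f)\big),
\end{equation}
because both sides are morphisms $\rho\fT\to\fX'$ of $\cE'$ that pull back $m_i'$ to $t_i^pf^*m_i^p.$

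Let $\fE$ be an object of $\cC(\fB)$ and $E=\fE_{\fX'}.$ By \eqref{crystalcondition}, $\widetilde{F}^*$ induces an isomorphism $\fB_{\rho\fX}\circledast_{\cB}E\simeq\fE_{\rho\fX}.$ The composition $\cB\to\fB_{\rho\fX}\to\fA_{\fX}=\cA$ is the inclusion (\ref{iota}). We thus obtain an isomorphism of $\cA$-modules, natural in $\fE,$
$$
\cA\circledast_{\cB}E\xrightarrow{\sim}(C^{-1}\fE)_{\fX},\qquad b\otimes x\mapsto b\otimes\widetilde{F}^*x.
$$
It remains to compute the action of $G.$ Apply \eqref{frobequiv} to $\fT=\fX\times\fG,$ with its two projections $f=q$ and $h.$ If $c(x)=\sum_jx_j\otimes\lambda_j,$ formula \eqref{taylor} for $\fE$ gives
$$
a^*(1\otimes\widetilde{F}^*x)=\sum_j\lambda_j(\phi(h))\,q^*(1\otimes\widetilde{F}^*x_j).
$$
So $G$ acts on the sections $1\otimes x$ through $\phi,$ which is the projection to $\Ga^d$ by \eqref{splitting}. Since $c(b\otimes x)=c(b)\,c(1\otimes x),$ assertion (1) completes the proof.
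\end{proof}

\begin{theorem}\label{main}
For $\fS$ and $X$ as in \ref{intromain}, the functor $C^{-1}:\cC(\fB)\to\cC(\fA)$ is an equivalence of categories.
\end{theorem}

\begin{proof}
Suppose first that $X$ is affine and has coordinates. By \ref{weights}, the algebra $\cA$ satisfies the hypothesis of \ref{dade}, and $\cA^0=\cB.$ By \ref{local}, the functor $C^{-1}$ is then the equivalence of \ref{dade}, with $H=\Ga^d.$

We pass to the general case. For an \'etale $X$-scheme $V,$ an object of one of the sites of $V$ is an object $(U,\fT,u)$ of the corresponding site of $X$ together with an $X$-morphism $U\to V.$ The formation of $\fA,$ $\fB$ and $C^{-1}$ commutes with restriction to these sites. If $(V_j\to V)$ is an \'etale covering, the sheaves $\fE_{\fT},$ their transition maps and the morphisms between them can be glued along the coverings $(U\times_VV_j\to U),$ and the crystal condition is local. Hence $V\mapsto\cC(\fB_{|V})$ and $V\mapsto\cC(\fA_{|V})$ are stacks on the \'etale site of $X,$ and $C^{-1}$ is a morphism of stacks.

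This morphism is an equivalence over every affine $V$ that has coordinates, and such $V$ cover every \'etale $X$-scheme. It thus induces isomorphisms on the sheaves of morphisms, so it is fully faithful. It is also locally essentially surjective. By full faithfulness, local preimages of an object inherit a descent datum, and they glue to a global preimage.
\end{proof}

\begin{corollary}\label{nonindexed}
The functor $\rho^*,$ from non-indexed crystals of $\fO$-modules on $\cE(X'/\fS)$ to those on $\un{\cE}(X/\fS),$ is fully faithful.
\end{corollary}

\begin{proof}
We have $\fA_0=\fO.$ The Cartier isomorphism in degree zero (\cite{Kato} 4.12) says that $\Ox_{X'}$ is the kernel of $\mathrm{d}:\Ox_X\to\omega^1_{X/S},$ so $\fB_0=\fO$ too. For $\fR=\fA$ or $\fB,$ the functor $\fE\mapsto\fR\otimes_{\fO}\fE$ from non-indexed crystals to $\cC(\fR)$ is left adjoint to taking the component of index $0.$ The unit of this adjunction is bijective, so the functor is fully faithful. We conclude by \ref{main} and the natural isomorphism $C^{-1}(\fB\otimes_{\fO}\fE)\simeq\fA\otimes_{\fO}\rho^*\fE.$
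\end{proof}

\begin{remark}
The usual local formula for the transform can be read off from \ref{local}. For a module with an action of $\Ga^d,$ let $\theta_i(x)$ be the coefficient of $y_i$ in $c(x);$ on $E=\fE_{\fX'},$ these operators are the components of the Higgs field. Since $(1+\varepsilon)^p=1+p\varepsilon$ in $\Z_p[\varepsilon],$ rescaling $m_i$ by $1+\varepsilon$ is the point of $\fG$ with $t_i=1+\varepsilon$ and $y_i=\varepsilon.$ By \eqref{taylor}, the connection on the value at $\fX$ of a crystal is therefore $\nabla_i=\alpha_i+\theta_i$ in weight $\alpha.$ On $\cA\circledast_{\cB}E,$ this reads
$$
\nabla_i(b\otimes x)=\nabla_i(b)\otimes x+b\otimes\theta_i(x).
$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barz}{\sc M. Barz}, Logarithmic de Rham stacks and non-abelian Hodge theory. arXiv:2512.04300.

\bibitem{BO}{\sc P. Berthelot, A. Ogus}, Notes on crystalline cohomology. Princeton University Press, 1978.

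\bibitem{BL}{\sc B. Bhatt, J. Lurie}, Absolute prismatic cohomology. arXiv:2201.06120.

\bibitem{Dade}{\sc E. C. Dade}, Group-graded rings and modules. Math. Z. 174 (1980), 241--262.

\bibitem{Drinfeld}{\sc V. Drinfeld}, A 1-dimensional formal group over the prismatization of $\Spf\Z_p.$ arXiv:2107.11466.

\bibitem{F}{\sc S. Fersi}, Logarithmic Cartier transform. arXiv:2512.11660.

\bibitem{F3}{\sc S. Fersi}, Indexed logarithmic Cartier transform. arXiv:2610.07543.

\bibitem{F4}{\sc S. Fersi}, Lifting the local logarithmic Cartier transform modulo $p^n.$ arXiv:2611.20395.

\bibitem{Kato}{\sc K. Kato}, Logarithmic structures of Fontaine-Illusie. In: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

\bibitem{Katz}{\sc N. M. Katz}, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. Publ. Math. IH\'ES 39 (1970), 175--232.

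\bibitem{Lor}{\sc P. Lorenzon}, Indexed algebras associated to a log structure and a theorem of $p$-descent on log schemes. Manuscripta Math. 101 (2000), 271--299.

\bibitem{Ogus94}{\sc A. Ogus}, $F$-crystals, Griffiths transversality, and the Hodge decomposition. Ast\'erisque 221 (1994).

\bibitem{Ogus}{\sc A. Ogus}, Lectures on logarithmic algebraic geometry. Cambridge University Press, 2018.

\bibitem{OV}{\sc A. Ogus, V. Vologodsky}, Nonabelian Hodge theory in characteristic $p.$ Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem{Ohkawa}{\sc S. Ohkawa}, On logarithmic nonabelian Hodge theory of higher level in characteristic $p.$ Rend. Sem. Mat. Univ. Padova 134 (2015), 47--91.

\bibitem{Olsson}{\sc M. Olsson}, Logarithmic geometry and algebraic stacks. Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 747--791.

\bibitem{Oyama}{\sc H. Oyama}, PD Higgs crystals and Higgs cohomology in characteristic $p.$ J. Algebraic Geom. 26 (2017), 735--802.

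\bibitem{Schepler}{\sc D. Schepler}, Logarithmic nonabelian Hodge theory in characteristic $p.$ arXiv:0802.1977.

\bibitem{Shiho}{\sc A. Shiho}, Notes on generalizations of local Ogus-Vologodsky correspondence. J. Math. Sci. Univ. Tokyo 22 (2015), 793--875.

\bibitem{SP}{\sc The Stacks project authors}, The Stacks project.

\bibitem{Ter}{\sc G. Terentiuk}, Ogus-Vologodsky equivalence via stacks. arXiv:2604.04317.

\bibitem{Xu}{\sc D. Xu}, Lifting the Cartier transform of Ogus-Vologodsky modulo $p^n.$ M\'em. Soc. Math. France 163 (2019).

\end{thebibliography}

\end{document}
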